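\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\mm}{\mathfrak{m}}

\numberwithin{equation}{section}

\begin{document}

\title[Deformation rings and dihedral $2$-groups]{Universal deformation rings and dihedral $2$-groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a dihedral $2$-group, and let $W$ be the Witt ring of an algebraically closed field $k$
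of characteristic $2$. Bleher proved that the indecomposable endo-trivial $kD$-modules fill out the
stable Auslander-Reiten components of $k$ and $\Omega(k)$, and that each of them has universal
deformation ring $W[\mathbb{Z}/2\times\mathbb{Z}/2]$. We give a short proof which assumes no
classification of modules for $D$ or for the Klein four group. The first statement comes from
counting the fixed vectors of two involutions. The second holds because a deformation of an
endo-trivial module is determined by its determinant, which can be prescribed freely.
\end{abstract}

\maketitle


\section{Introduction}
\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$ with ring of Witt vectors $W$, and
let $G$ be a finite group of order divisible by $p$. A finitely generated $kG$-module $V$ is
endo-trivial if $V^*\otimes_kV\cong k\oplus P$ with $P$ projective. Alperin \cite{alp} showed that
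such modules lift to $W$ when $G$ is a $p$-group. The lifts of $V$ over all complete local
commutative Noetherian rings with residue field $k$ are governed by a single ring, the universal
deformation ring $R(G,V)$. Bleher and Chinburg \cite{bc} asked whether universal deformation rings
of modules with stable endomorphism ring $k$ are always subquotients of the group ring over $W$ of
a defect group.

For dihedral $2$-groups, Bleher answered this question by proving the following theorem
\cite[Thm. 1.2]{bl}, in which $\Omega$ is the syzygy operator. Our purpose is to give a simpler
proof of it.

\begin{thm}
\label{thm:main}
Suppose $k$ is algebraically closed of characteristic $2$ and $D$ is dihedral of order $2^d$ with
$d\ge 3$. Let $V$ be a finitely generated endo-trivial $kD$-module.
\begin{itemize}
\item[i.] If $V$ is indecomposable, then its component in the stable Auslander-Reiten quiver of
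$kD$ contains $k$ or $\Omega(k)$, and consists entirely of endo-trivial modules.
\item[ii.] The ring $R=R(D,V)$ exists and is isomorphic to $W[\mathbb{Z}/2\times\mathbb{Z}/2]$.
For every universal lift $U$ of $V$ over $R$, the $RD$-module $U^*\otimes_RU$ is the direct sum of
the trivial module $R$ and a free $RD$-module.
\end{itemize}
\end{thm}

In \cite{bl}, both parts rest on the classification of the endo-trivial $kD$-modules by Carlson and
Th\'evenaz \cite[Thm. 5.4]{CT}. That classification describes the modules by their restrictions to
Klein four subgroups, where Dade's theorem \cite{dade} applies. Part (i) is deduced from it with
the help of results of Auslander and Carlson \cite{AC}, and part (ii) by studying self-extensions
and ordinary characters along the Auslander-Reiten component.

A shorter proof of part (ii), valid for all finite groups, was later found by Bleher, Chinburg and
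Soto \cite[Thm. 1.1]{bcs}. They lift $V$ to $W$ using Alperin's theorem and its extension in
\cite{lms}, build a stable equivalence of Morita type from the lift, and appeal to the invariance
of universal deformation rings under such equivalences. Their argument does not give part (i).

The proof below uses none of these results. It needs only textbook facts about the stable category
and almost split sequences, and the cocycle description of $\HH^1$ and $\HH^2$.

We now describe the argument. Let $\sigma$ and $\tau$ be involutions generating $D$. After a shift
by $\Omega^{-1}$, if necessary, an indecomposable endo-trivial module $V$ restricts to
$\langle\sigma\tau\rangle$ as the sum of $k$ and a free module. If $V\not\cong k$, a dimension count
shows that $V$ or $V^*$ contains the permutation module on the cosets of $\langle\sigma\rangle$ or
of $\langle\tau\rangle$. Dividing by this submodule moves us along one arrow of the stable
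Auslander-Reiten quiver, and part (i) follows by induction on the dimension. For part (ii), we show
in one step that the determinant is a bijection from the deformations of $V$ to those of a
one-dimensional module.

The dimension count, Lemma \ref{lem:count}, is what replaces the classification, and we are not
aware of an earlier source for it. The other ideas have clear precedents.
The modules $E_\nu$ and $A_\nu$ of \S\ref{s:dihedral} are those used in \cite{bl}. That they are
endo-trivial, and the resulting description of the component of $k$, go back to \cite{AC} (see also
\cite{webb}). Exact sequences of the kind occurring in our induction appear in
\cite[Lemma 4.3]{bl}, where they are a consequence of the classification; we argue in the opposite
direction.
The proof of Proposition \ref{prop:det} is Alperin's argument with matrices of trace zero
\cite{alp,lms}, carried out over an arbitrary coefficient ring and supplemented by the vanishing of
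$\HH^1$. Separating off the determinant is a standard device in Mazur's theory \cite{maz}, and the
uniqueness of the lift of determinant one over a discrete valuation ring is known (see for example
\cite{kl}). The last paragraph of the proof of Theorem \ref{thm:main} follows \cite{bl}.

In \S\ref{s:prelim}, we state the general facts that we use. In \S\ref{s:dihedral}, we prove two
lemmas on permutation submodules of $kD$-modules, and in \S\ref{s:endotrivial} we apply them to the
stable Auslander-Reiten quiver. In \S\ref{s:udr}, we treat deformations and finish the proof of
Theorem \ref{thm:main}.


\section{Preliminaries}
\label{s:prelim}

Let $k$, $W$ and $G$ be as at the beginning of \S\ref{s:intro}. All modules are finitely generated,
and $\otimes$ means $\otimes_k$.

Denote by $\mathcal{C}$ the category of complete local commutative Noetherian $W$-algebras with
residue field $k$, with the local $W$-algebra homomorphisms inducing the identity on $k$. Let $V$
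be a $kG$-module, and let $R$ in $\mathcal{C}$ have maximal ideal $\mm$. A lift of $V$ over $R$ is
an $R$-free $RG$-module $M$ together with an isomorphism $k\otimes_RM\cong V$, and
$\mathrm{Def}_G(V,R)$ is the set of isomorphism classes of such pairs. Fix a basis of $V$, and let
$\overline{\rho}:G\to\GL_n(k)$ be the resulting representation. By lifting this basis, we identify
$\mathrm{Def}_G(V,R)$ with the set of homomorphisms $\rho:G\to\GL_n(R)$ reducing to
$\overline{\rho}$, taken up to conjugation by $1+\Mat_n(\mm)$. The universal deformation ring
$R(G,V)$ is the object of $\mathcal{C}$ representing the functor $\mathrm{Def}_G(V,-)$, if there is
one. A universal lift is a lift over $R(G,V)$ corresponding to the identity morphism.

For the rest of this section, suppose $G$ is a $p$-group. Then $kG$ is local with one-dimensional
socle, and the projective, injective and free $kG$-modules coincide. We write $\sHom$ for morphisms
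in the stable category, and $M\simeq N$ if $M$ and $N$ are isomorphic there, i.e.\ isomorphic up to
free summands. We use the following standard facts (see \cite{car}). The stable category is
triangulated, and for an exact sequence $0\to L\to M\to N\to 0$ the cones of $L\to M$ and $M\to N$
are $N$ and $\Omega^{-1}(L)$, respectively. Frobenius reciprocity holds for $\sHom$, and
$$\Omega^{\pm1}(M)\otimes N\simeq\Omega^{\pm1}(M\otimes N),\qquad
\Omega(M)^*\simeq\Omega^{-1}(M^*).$$

Consequently, endo-triviality is preserved by $\simeq$, duals, tensor products, $\Omega^{\pm1}$ and
restriction. If $V$ is endo-trivial, then $V\otimes-$ is a self-equivalence of the stable category
with inverse $V^*\otimes-$. In particular $\sHom_{kG}(V,V)\cong k$, so $V$ is the direct sum of one
non-free indecomposable module and a free module.

The vertices of the stable Auslander-Reiten quiver $\Gamma_s(kG)$ are the non-free indecomposable
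modules, and its arrows record the irreducible morphisms. Duality acts on $\Gamma_s(kG)$ by
reversing arrows. We need two further general facts.
\begin{itemize}
\item[(AR1)] A self-equivalence of the stable category induces an automorphism of $\Gamma_s(kG)$
\cite[\S X.1]{ars}.
\item[(AR2)] There is an almost split sequence
$$0\to\Omega(k)\to kG\oplus\big(\rad(kG)/\soc(kG)\big)\to\Omega^{-1}(k)\to 0$$
\cite[Prop. V.5.5]{ars}. Hence the targets of the arrows starting at $\Omega(k)$, and the sources
of the arrows ending at $\Omega^{-1}(k)$, are exactly the indecomposable summands of
$\rad(kG)/\soc(kG)$.
\end{itemize}


\section{Permutation modules for the dihedral $2$-groups $D$}
\label{s:dihedral}

Let $p=2$, let $d\ge3$, put $q=2^{d-1}$, and write
$$D=\langle\sigma,\tau\;|\;\sigma^2=\tau^2=(\sigma\tau)^q=1\rangle,\qquad
C=\langle\sigma\tau\rangle,\qquad N=\sum_{c\in C}c\in kC.$$
For $\nu\in\{\sigma,\tau\}$, let
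$$I_\nu=kD(1+\nu)=\{a\in kD\;|\;a\nu=a\}\cong\Ind_{\langle\nu\rangle}^D\,k.$$
This is a permutation module with basis $\{c(1+\nu)\;|\;c\in C\}$. Thus it is self-dual, and it is
free of rank one over $kC$. Its socle is $\soc(kD)=k\cdot N(1+\nu)$. Define
$$E_\nu=I_\nu/\soc(kD),\qquad A_\nu=\Omega(E_\nu).$$
Being cyclic of dimension $q-1$, the module $E_\nu$ is indecomposable and not free. Since $\sigma$
and $\tau$ generate $D$, we have $I_\sigma+I_\tau=\rad(kD)$ and $I_\sigma\cap I_\tau=\soc(kD)$.
Therefore
\begin{equation}
\label{eq:heart}
\rad(kD)/\soc(kD)=E_\sigma\oplus E_\tau.
\end{equation}

The first lemma finds a copy of $I_\nu$ inside a module, and the second identifies the quotient.
Superscripts denote fixed points.

\begin{lemma}
\label{lem:count}
Let $V$ be a $kD$-module with $\Res^D_C\,V\cong k\oplus(kC)^n$, and suppose $k$ is not a direct
summand of $V$. Then $V$ or $V^*$ has a submodule isomorphic to $I_\sigma$ or $I_\tau$.
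\end{lemma}

\begin{proof}
The hypotheses also hold for $V^*$. The trivial $kC$-summand provides $v\in V^C$ and $f\in(V^*)^C$
with $f(v)=1$. These cannot both be fixed by $D$, since otherwise $V=kv\oplus\mathrm{Ker}(f)$ as
$kD$-modules. Replacing $V$ by $V^*$ if necessary, we may thus assume $V^D\neq V^C$. As
$\dim V^C=n+1$, this gives $\dim V^D\le n$.

Because $(1+\nu)^2=0$ and $\dim V=nq+1$ is odd, we have $\dim V^\nu\ge\frac12(\dim V+1)$ for
$\nu\in\{\sigma,\tau\}$. Since $V^\sigma\cap V^\tau=V^D$, it follows that
$$\dim(V^\sigma+V^\tau)\;\ge\;\dim V+1-n.$$
On the other hand, $N$ acts on $V$ with rank $n$, so its kernel has dimension only $\dim V-n$.
Hence there are $\nu\in\{\sigma,\tau\}$ and $u\in V^\nu$ with $Nu\ne0$. The homomorphism
$I_\nu\to V$ sending $1+\nu$ to $u$ maps the generator $N(1+\nu)$ of the socle to $Nu$, so it is
injective.
\end{proof}

\begin{lemma}
\label{lem:quotient}
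Let $\nu\in\{\sigma,\tau\}$, and let $V$ be a $kD$-module without non-zero free summands such that
$\Res^D_{\langle\nu\rangle}V\simeq k$. If $\iota:I_\nu\to V$ is an injective homomorphism, then
$$V/\iota(I_\nu)\simeq A_\nu^*\otimes V.$$
\end{lemma}

\begin{proof}
The dual of $0\to k\to I_\nu\to E_\nu\to0$ is a sequence $0\to E_\nu^*\to I_\nu\to k\to0$, whose
surjection sends each basis element $c(1+\nu)$ to $1$. It splits over $\langle\nu\rangle$, because
$\nu$ fixes $1+\nu$. Tensoring with $V$ gives
$$0\to E_\nu^*\otimes V\to I_\nu\otimes V\xrightarrow{\;\pi\;}V\to0.$$
The cone of $\pi$ is $\Omega^{-1}(E_\nu^*\otimes V)\simeq A_\nu^*\otimes V$, and the cone of $\iota$
is $V/\iota(I_\nu)$. By the hypothesis on $\Res^D_{\langle\nu\rangle}V$, we have
$$I_\nu\otimes V\cong\Ind_{\langle\nu\rangle}^D\,\Res^D_{\langle\nu\rangle}V\simeq I_\nu,\qquad
\sHom_{kD}(I_\nu,V)\cong\sHom_{k\langle\nu\rangle}(k,k)\cong k.$$
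So it suffices to show that $\pi$ and $\iota$ are non-zero in the stable category. They then differ
by a stable isomorphism $I_\nu\otimes V\simeq I_\nu$, and their cones are isomorphic.

The map $\pi$ is stably non-zero since, over $\langle\nu\rangle$, it is a split surjection onto a
non-projective module. If $\iota$ factored through a projective, hence injective, module, then it
would extend to a homomorphism $kD\to V$. This extension would be non-zero on
$\soc(kD)\subseteq I_\nu$ and therefore injective, giving a free summand of $V$.
\end{proof}


\section{Endo-trivial $kD$-modules and the Auslander-Reiten quiver}
\label{s:endotrivial}

We keep the notation of \S\ref{s:dihedral}. We first find the neighbors of an endo-trivial module
in $\Gamma_s(kD)$.

\begin{lemma}
\label{lem:neighbors}
The modules $A_\sigma$ and $A_\tau$ are endo-trivial. If $V$ is an indecomposable endo-trivial
$kD$-module, then up to free summands the sources of the arrows ending at $V$ are the two modules
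$A_\nu\otimes V$, and the targets of the arrows starting at $V$ are the two modules
$\Omega^{-2}(A_\nu\otimes V)$, where $\nu\in\{\sigma,\tau\}$. In particular, all modules in the
component of $V$ are endo-trivial.
\end{lemma}

\begin{proof}
The images of the elements $c(1+\nu)$ with $1\ne c\in C$ form a basis of $E_\nu$. The involution
$\nu$ permutes this basis by $c\mapsto c^{-1}$, with exactly one fixed point. Hence
$\Res^D_{\langle\nu\rangle}E_\nu\simeq k$, and so $\Res^D_{\langle\nu\rangle}A_\nu\simeq\Omega(k)=k$.

Now $A_\nu$ is the kernel of the composition $kD\to I_\nu\to E_\nu$, where the first map is
$a\mapsto a(1+\nu)$. The two maps are surjective with kernels $I_\nu$ and $k$, so
$I_\nu\subseteq A_\nu$ and $A_\nu/I_\nu\cong k$. As a proper submodule of $kD$, $A_\nu$ has no
non-zero free summand. Lemma \ref{lem:quotient} therefore gives $k\simeq A_\nu^*\otimes A_\nu$,
which says that $A_\nu$ is endo-trivial.

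The self-equivalence $\Omega(V)\otimes-$ sends $\Omega^{-1}(k)$ to $V$ and $E_\nu$ to
$A_\nu\otimes V$. The self-equivalence $\Omega^{-1}(V)\otimes-$ sends $\Omega(k)$ to $V$ and $E_\nu$
to $\Omega^{-2}(A_\nu\otimes V)$. The description of the arrows now follows from (AR1), (AR2) and
(\ref{eq:heart}). It shows that every neighbor of an endo-trivial vertex is endo-trivial.
\end{proof}

\begin{prop}
\label{prop:component}
Every indecomposable endo-trivial $kD$-module $V$ lies in the component of $k$ or in the component
of $\Omega(k)$.
\end{prop}

\begin{proof}
Since $C$ is cyclic, $\Res^D_C\,V\simeq Y$ for an endo-trivial module $Y=kC/\rad^r(kC)$ with
$1\le r<q$. Write $\End_k(Y)\cong k\oplus(kC)^s$. Comparing the dimensions of the $C$-fixed points
gives $r=1+s$, and comparing total dimensions gives $r^2=1+(r-1)q$. Thus $r=1$ or $r=q-1$, i.e.\
$Y\cong k$ or $Y\cong\Omega(k)$. By (AR1), we may replace $V$ by $\Omega^{-1}(V)$ in the second
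case. So it is enough to prove that $V$ lies in the component of $k$ when $\Res^D_C\,V\simeq k$.

We use induction on $\dim V$, and we may assume $V\not\cong k$. Both the hypothesis and the
conclusion are unchanged when $V$ is replaced by $V^*$. By Lemma \ref{lem:count}, we may therefore
assume that $V$ contains $I_\nu$ for some $\nu\in\{\sigma,\tau\}$. Put $V'=V/I_\nu$.

We have $\Res^D_{\langle\nu\rangle}V\simeq k$, since this restriction is endo-trivial and $k$ is the
only non-free indecomposable $k\langle\nu\rangle$-module. By Lemmas \ref{lem:quotient} and
\ref{lem:neighbors}, $V'\simeq A_\nu^*\otimes V$ is endo-trivial. A free summand of $V'$ would split
off from $V$, so $V'$ is indecomposable. Moreover $\Res^D_C\,V'\simeq k$, because $I_\nu$ is free
over $kC$. By induction, $V'$ lies in the component of $k$. Finally $V\simeq A_\nu\otimes V'$, so by
Lemma \ref{lem:neighbors} there is an arrow from $V$ to $V'$.
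\end{proof}

\begin{rem}
The induction shows that $\Omega(k)$, $E_\sigma$ and $E_\tau$ generate the group of stable
isomorphism classes of endo-trivial $kD$-modules. Applying Lemma \ref{lem:quotient} to
$I_\sigma\subseteq\rad(kD)$ gives $E_\tau\simeq A_\sigma^*\otimes\Omega(k)\simeq E_\sigma^*$. We
thus recover from \cite[Thm. 5.4]{CT} the fact that $\Omega(k)$ and $E_\sigma$ already generate
this group.
\end{rem}


\section{Universal deformation rings}
\label{s:udr}

The next result is independent of \S\ref{s:dihedral} and \S\ref{s:endotrivial}. Let $p$ be
arbitrary, let $G$ be a finite group of order divisible by $p$, and let $V$ be an endo-trivial
$kG$-module with representation $\overline{\rho}:G\to\GL_n(k)$. Projective $kG$-modules have
dimension divisible by $p$, so $n^2\equiv1\pmod p$. Hence
\begin{equation}
\label{eq:tracezero}
\End_k(V)=k\cdot1\oplus S,
\end{equation}
where $S$ is the submodule of matrices of trace zero. By the Krull-Schmidt theorem, $S$ is
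projective.

\begin{prop}
\label{prop:det}
For every $R$ in $\mathcal{C}$, the map $\rho\mapsto\det\rho$ is a bijection from
$\mathrm{Def}_G(V,R)$ to the set of homomorphisms $\chi:G\to R^\times$ reducing to
$\det\overline{\rho}$.
\end{prop}

\begin{proof}
For $i\ge1$, let $R_i=R/\mm^i$, and let $S_i=S\otimes(\mm^i/\mm^{i+1})$ be the group of matrices of
trace zero with entries in $\mm^i/\mm^{i+1}$. The map $X\mapsto1+X$ identifies $S_i$ with the kernel
of $\SL_n(R_{i+1})\to\SL_n(R_i)$. Under this identification, conjugation by any matrix reducing to
$\overline{\rho}(g)$ is the action of $g$ on $S_i$. As $S_i$ is a direct sum of copies of the
projective module $S$, we have $\HH^1(G,S_i)=\HH^2(G,S_i)=0$.

To prove surjectivity, fix $\chi$ and start with $\rho_1=\overline{\rho}$. Suppose
$\rho_i:G\to\GL_n(R_i)$ lifts $\overline{\rho}$ and has determinant $\chi$ modulo $\mm^i$. Lift each
$\rho_i(g)$ to a matrix $t(g)\in\GL_n(R_{i+1})$. After rescaling one row, we may assume that
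$\det t(g)$ is $\chi(g)$ modulo $\mm^{i+1}$. Then
$$t(g)\,t(h)=(1+c(g,h))\,t(gh)$$
for a $2$-cocycle $c$ with values in $S_i$. So $c(g,h)=b(g)+g\,b(h)-b(gh)$ for some $b:G\to S_i$,
and $\rho_{i+1}(g)=(1-b(g))\,t(g)$ is a homomorphism lifting $\rho_i$, with determinant $\chi$
modulo $\mm^{i+1}$. Since $R$ is complete, the $\rho_i$ define a lift over $R$ with determinant
$\chi$.

To prove injectivity, let $\rho$ and $\rho'$ be lifts over $R$ with the same determinant. They agree
modulo $\mm$. If they agree modulo $\mm^i$, then
$$\rho'(g)\equiv(1+b(g))\,\rho(g)\pmod{\mm^{i+1}}$$
for a $1$-cocycle $b$ with values in $S_i$. So $b(g)=gX-X$ for some $X\in S_i$. Lift $X$ to
$X_i\in\Mat_n(\mm^i)$, and replace $\rho'$ by $(1+X_i)\rho'(1+X_i)^{-1}$, which has the same
determinant and agrees with $\rho$ modulo $\mm^{i+1}$. Continuing in this way, we obtain products
$(1+X_i)\cdots(1+X_1)$ converging to an element of $1+\Mat_n(\mm)$ which conjugates the original
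$\rho'$ to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is the combination of Lemma \ref{lem:neighbors} and Proposition \ref{prop:component}.

For part (ii), note that $\det\overline{\rho}=1$, since $D$ is a $2$-group and $k$ has
characteristic $2$. By Proposition \ref{prop:det}, we have bijections
$$\mathrm{Def}_D(V,R)\;\cong\;\mathrm{Hom}(D,1+\mm)\;\cong\;
\mathrm{Hom}_{\mathcal{C}}(W[D^{\mathrm{ab}}],R),$$
which are natural for $R$ in $\mathcal{C}$. Hence $R(D,V)$ exists and is isomorphic to
$W[D^{\mathrm{ab}}]=W[\mathbb{Z}/2\times\mathbb{Z}/2]$.

Finally, let $U$ be any lift of $V$ over any $R$ in $\mathcal{C}$. Its rank $n$ is a unit in $R$, so
$$U^*\otimes_RU\cong\End_R(U)=R\cdot1\oplus L,$$
where $L$ consists of the endomorphisms of trace zero. The $RD$-module $L$ is free over $R$, and
$k\otimes_RL$ is the module $S$ in (\ref{eq:tracezero}), which is free over $kD$, say of rank $s$.
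Lifting a $kD$-basis gives a homomorphism $(RD)^s\to L$, which is surjective by Nakayama's lemma.
Both sides are free over $R$ of the same rank, so it is an isomorphism.
\end{proof}


\end{document}
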